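\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title[Optimal scalings of ultraspherical and Jacobi zeros]
{Bernstein functions and the optimal scalings of ultraspherical and Jacobi zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $z_{n,1}(\lambda)>z_{n,2}(\lambda)>\cdots$ be the positive zeros of
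the ultraspherical polynomial $C_n^\lambda$. We determine all the shifts
$d$ for which
$$
 \sqrt{\lambda+d}\,z_{n,k}(\lambda)
$$
is increasing, has a completely monotone derivative, or is a complete
Bernstein function. For the largest zero, the last property holds
exactly when $d\leq n-1$, and each of the first two holds exactly when
$$
 d\leq\frac{2n-1+2h_{n,1}^2}{4},
$$
where $h_{n,1}$ is the largest Hermite zero. The previously known
sufficient range was $d\leq\lceil n/2\rceil$. For every other zero we
find the exact range of monotonicity, and hence the best constant in the
theorem of Elbert and Siafarikas. These results are proved for all Jacobi
polynomials. We also decide, in every degree, which derivatives of
$\lambda z_{n,1}(\lambda)$ have the alternating sign considered by
Gautschi.
\end{abstract}

\maketitle

\section{Introduction}

Our notation for the classical orthogonal polynomials is that of
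Szeg\H{o} \cite{Szego}, except that $C_n^\lambda$ stands for the
ultraspherical polynomial. For $n\geq2$ and $\lambda>-1/2$, its positive
zeros are
$$
 z_{n,1}(\lambda)>\cdots>z_{n,m}(\lambda)>0,\quad m=\lfloor n/2\rfloor;
$$
at $\lambda=0$ they are defined by continuity. For real $d$ we consider
$$
 G_{n,k,d}(\lambda):=\sqrt{\lambda+d}\,z_{n,k}(\lambda),
 \quad \lambda>\max\{-1/2,-d\}.
$$
A smooth function $f\geq0$ on $(a,\infty)$ is a \emph{Bernstein function}
if $f'$ is completely monotone, that is, if
$$
 (-1)^{r-1}f^{(r)}\geq0,\quad r=1,2,\ldots.
$$
We call it a \emph{complete Bernstein function} if $f(a+s)$ has the form
$A+Bs+\int_{(0,\infty)}s(s+t)^{-1}\,\nu(\dd t)$ for $s>0$, with
$A,B\geq0$ and a positive measure $\nu$. Complete Bernstein functions are
Bernstein functions, and Bernstein functions are nondecreasing.

Each zero $z_{n,k}$ decreases with $\lambda$, and the
Ismail--Letessier--Askey conjecture asserted that $G_{n,k,1}$
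nevertheless increases for $n\geq3$. Ahmed, Muldoon, and Spigler
\cite{AMS} introduced the shift
$$
 d_n:=\frac{2n^2+1}{4n+2}
$$
and showed that $G_{n,k,d_n}$ increases for $-1/2<\lambda\leq3/2$. Elbert
and Siafarikas \cite{ES} removed the restriction on $\lambda$, which
settled the conjecture. Dimitrov and Rafaeli \cite{DR} found the Jacobi
counterpart of $d_n$ and showed that it is asymptotically extremal as the
degree grows.

Gautschi \cite{Gautschi} conjectured corresponding inequalities for
derivatives of all orders, and Castillo \cite[Theorem~1.1]{Castillo}
recently proved them in a stronger form: $G_{n,k,0}$ and $G_{n,k,1}$ are
complete Bernstein functions, and so is $G_{n,1,d_n}$. The appendix of
that paper lets $d\geq1/2$ vary. For $k\geq2$, both the Bernstein and the
complete Bernstein property hold if and only if $d\leq k-1/2$
\cite[Theorem~A.3]{Castillo}. For the largest zero and $n\geq4$, the
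condition $d\leq\lceil n/2\rceil$ is shown to be sufficient, and the
optimal range is left undetermined \cite[Proposition~A.4]{Castillo}.
Castillo also disproved a conjecture of Gautschi on the linear scaling by
showing that the fourth derivative of $\lambda z_{4,1}(\lambda)$ equals
$11/32$ at $\lambda=-1/2$.

Two families of constants describe the exact ranges. If $h_{n,k}$ is the
$k$-th largest zero of the Hermite polynomial $H_n$, put
$$
 d^\infty_{n,k}:=\frac{2n-1+2h_{n,k}^2}{4}.
$$
This number occurs in the large-$\lambda$ expansion of Elbert and
Laforgia \cite{EL}, which shows at once that $G_{n,k,d}$ eventually
decreases when $d>d^\infty_{n,k}$. For $k\geq2$, let $\xi$ be the
$(k-1)$-th largest zero of $P_{n-1}'$, where $P_{n-1}$ is the Legendre
polynomial, and put
$$
 \gamma_{n,k}:=\frac{\int_0^\xi x^2P_{n-1}'(x)^2\,\dd x}
 {\int_0^\xi P_{n-1}'(x)^2\,\dd x},\quad
 d^0_{n,k}:=\frac12+\frac{n(n-1)}{2n+1-(2n-1)\gamma_{n,k}}.
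$$
Replacing $\gamma_{n,k}$ by zero in the last formula gives $d_n$. We can
now state the main result.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $m=\lfloor n/2\rfloor$, and $d\in\R$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G_{n,1,d}$ is a complete Bernstein function if and only if
$d\leq n-1$.
\item $G_{n,1,d}$ is a Bernstein function if and only if it is
nondecreasing, and this happens if and only if $d\leq d^\infty_{n,1}$.
For $n\geq4$, all the derivative inequalities are then strict, and
$d^\infty_{n,1}>n-1$.
\item For $2\leq k\leq m$, $G_{n,k,d}$ is nondecreasing if and only if
$$
 d\leq\min\{d^0_{n,k},d^\infty_{n,k}\},
$$
and its derivative is then positive. The minimum is $d^0_{n,k}$ whenever
$2k>m$.
\item For $n\geq4$, the functions $G_{n,1,d},\ldots,G_{n,m,d}$ are all
nondecreasing if and only if $d\leq d^0_{n,m}$. Moreover,
$d^0_{n,m}>d_n$.
\item Let $n\geq4$, $r\geq1$, and $K(\lambda)=\lambda z_{n,1}(\lambda)$.
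Then $(-1)^{r-1}K^{(r)}>0$ throughout $(-1/2,\infty)$ if and only if
$r\leq2$ or $(n,r)=(4,3)$. In all other cases $(-1)^{r-1}K^{(r)}$ has
exactly one zero in that interval, where it passes from negative to
positive values.
\end{enumerate}
\end{theorem}

Since $h_{n,1}^2\sim2n$, the range for Gautschi's inequalities grows from
about $n/2$ to about $3n/2$, and the Bernstein and complete Bernstein
thresholds differ in every degree $n\geq4$. For $n=4$, the thresholds in
(1), (2), and (4) are $3$, $(10+\sqrt6)/4$, and $41/22$, whereas
$d_4=11/6$.

Parts (1)--(4) are the cases $\beta=\pm1/2$ of a theorem on Jacobi
polynomials. Fix $m\geq1$ and $\beta>-1$. For $\alpha>-1$, let
$1>y_1(\alpha)>\cdots>y_m(\alpha)>0$ be the zeros of
$P_m^{(\alpha,\beta)}(2y-1)$, and let $\ell_1>\cdots>\ell_m$ be the zeros
of the Laguerre polynomial $L_m^{(\beta)}$. Put
$$
 \delta_k^\infty:=m+\frac{\beta+1+\ell_k}{2}.
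$$
For $k\geq2$, let $\eta_k$ be the $(k-1)$-th largest zero of
$p(y):=P_{m-1}^{(1,\beta)}(2y-1)$, and put
$$
 \gamma_k:=\frac{\int_0^{\eta_k}y^{\beta+1}p(y)^2\,\dd y}
 {\int_0^{\eta_k}y^{\beta}p(y)^2\,\dd y},\quad
 \delta_k^0:=1+\frac{2m(m+\beta)}{2m+\beta+1-(2m+\beta)\gamma_k}.
$$
The shift of Dimitrov and Rafaeli is, after the reflection $x\mapsto-x$,
the value of the last expression at $\gamma_k=0$.

\begin{theorem}\label{thm:jacobi}
For $\delta\in\R$, let $G_k(\alpha):=\sqrt{(\alpha+\delta)y_k(\alpha)}$
on $J:=(\max\{-1,-\delta\},\infty)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G_1$ is a complete Bernstein function if and only if
$\delta\leq2m+\beta$.
\item $G_1$ is a Bernstein function if and only if it is nondecreasing,
and this happens if and only if $\delta\leq\delta_1^\infty$. For
$m\geq2$, all the derivative inequalities are then strict, and
$\delta_1^\infty>2m+\beta$.
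\item For $k\geq2$, $G_k$ is nondecreasing if and only if
$\delta\leq\min\{\delta_k^0,\delta_k^\infty\}$, and then $G_k'>0$. If
$2k>m$, then $\delta_k^0<\delta_k^\infty$.
\item For $m\geq2$, the functions $G_1,\ldots,G_m$ are all nondecreasing
if and only if $\delta\leq\delta_m^0$.
\item For $k\geq2$, $G_k$ is a Bernstein function if and only if it is a
complete Bernstein function, and this happens if and only if
$\delta\leq k$.
\end{enumerate}
\end{theorem}

For $\beta=\pm1/2$, part (5) is the result of \cite{Castillo} quoted
above. We also take three ideas from that paper: continuing the zeros to
the upper half-plane of the parameter, confining them by means of the
real zeros of Meixner polynomials, and following the rotation of the
branches at each collision.

The argument in \cite{Castillo} follows the largest zero as far as the
first parameter at which the degree drops. To pass this point we work
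with the reciprocals $1/y_k$. They are the roots of a monic polynomial,
and Pfaff's transformation gives them a reflection symmetry that
exchanges losses of degree with collisions. We thus control the sign of
the imaginary part of every branch along the whole real axis. The
densities in the resulting integral representations need not be positive,
but the relevant ones change sign at most once. This is enough to reach
the exact thresholds.

Section~\ref{sec:tools} collects the analytic tools.
Sections~\ref{sec:algebra}--\ref{sec:geometry} construct the reciprocal
branches, and Section~\ref{sec:orientation} determines their boundary
signs. The Bernstein thresholds are found in Section~\ref{sec:bernstein}
and the monotonicity thresholds in Section~\ref{sec:monotone}.
Section~\ref{sec:linear} deals with the linear scaling and completes the
proof of Theorem~\ref{thm:main}.

\section{Analytic preliminaries}\label{sec:tools}

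\subsection{Pick functions and Cauchy integrals}

Write $\Hh$ for the open upper half-plane and
$\overline\Hh=\Hh\cup\R$. By \cite[Theorems~6.2 and~6.9]{SSV}, a function
$f\geq0$ on $(a,\infty)$ is a complete Bernstein function if and only if
it extends holomorphically to $\C\setminus(-\infty,a]$ with
$\Ima f\geq0$ in $\Hh$.

\begin{lemma}\label{lem:cauchy}
Let $S\subset\R$ be finite, and let $f$ be holomorphic in $\Hh$ and
continuous on $\overline\Hh\setminus S$. Suppose that
$f(\alpha)=O(|\alpha-a|^{-1/2})$ at each $a\in S$ and that
$f(\alpha)=O(|\alpha|^{-1/2})$ at infinity. Then
$$
 f(\alpha)=-\frac1\pi\int_\R\frac{\Ima f(-t)}{\alpha+t}\,\dd t
$$
for $\alpha\in\Hh$, and also at each $\alpha\in\R\setminus S$ near which
the boundary values of $f$ are real.
\end{lemma}

\begin{proof}
Let $\alpha\in\Hh$, and apply Cauchy's theorem on a large half-disc
indented at the points of $S$. The contributions of the arcs tend to
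zero, so
$$
 \int_\R\frac{f(a)}{a-\alpha}\,\dd a=2\pi\ii f(\alpha),\quad
 \int_\R\frac{f(a)}{a-\overline\alpha}\,\dd a=0.
$$
Subtract the conjugate of the second identity from the first and put
$a=-t$. The assertion for real $\alpha$ follows by continuity.
\end{proof}

\subsection{Densities with one change of sign}

A real function $\mu$ on a closed interval $I$ is \emph{of type $(+,-)$}
if it is not zero almost everywhere and, for some $t_0\in I$, one has
$(t_0-t)\mu(t)\geq0$ almost everywhere. The next lemma is the simplest
case of the variation-diminishing principle; see \cite{Karlin}.

\begin{lemma}\label{lem:sign}
Let $\mu$ be integrable and of type $(+,-)$ on $I$, with
$\int_I\mu\geq0$. If $\varphi$ is positive, bounded, and strictly
decreasing on $I$, then $\int_I\varphi\mu>0$.
\end{lemma}

\begin{proof}
We have
$\int_I\varphi\mu=\int_I(\varphi-\varphi(t_0))\mu+\varphi(t_0)\int_I\mu$.
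The first term is positive and the second is nonnegative.
\end{proof}

\section{Algebraic structure of the reciprocal zeros}\label{sec:algebra}

From now on $m\geq1$ and $\beta>-1$ are fixed, and
$$
 b:=\beta+1>0,\quad c:=m+\frac b2,\quad \sigma:=\alpha+c.
$$
We have $P_m^{(\alpha,\beta)}(2y-1)=(-1)^m(b)_mF(\alpha,y)/m!$, where
$(b)_m$ is the rising factorial and
$F(\alpha,y):={}_2F_1(-m,m+\alpha+b;b;y)$. The numbers $1/y_k$ are
therefore the roots of
$$
 Q(\alpha,u):=u^mF(\alpha,1/u)
 =\sum_{i=0}^m(-1)^i\binom mi\frac{(m+\alpha+b)_i}{(b)_i}\,u^{m-i}.
$$
This polynomial is monic in $u$. In $\alpha$ it has degree $m$ and a
constant leading coefficient.

\begin{proposition}\label{prop:Q}
One has
\begin{gather}
 Q(-2c-\alpha,1-u)=(-1)^mQ(\alpha,u),\label{eq:pfaff}\\
 Q(\alpha,0)=(-1)^m\frac{(m+\alpha+b)_m}{(b)_m},\quad
 Q(\alpha,1)=(-1)^m\frac{(\alpha+1)_m}{(b)_m}.\label{eq:values}
\end{gather}
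Every root $u\notin\{0,1\}$ of $Q(\alpha,\cdot)$ is simple. In
particular, all the roots are simple and different from $0$ and $1$
unless $\alpha$ belongs to
$$
 E:=\{-j:1\leq j\leq m\}\cup\{-2c+j:1\leq j\leq m\}.
$$
\end{proposition}

\begin{proof}
Pfaff's transformation \cite[Eq.~(15.8.1)]{DLMF} reads
$F(\alpha,y)=(1-y)^mF(-2c-\alpha,y/(y-1))$, which is \eqref{eq:pfaff}.
The value at $u=0$ is the last term of the sum, and \eqref{eq:pfaff} then
gives the value at $u=1$. Finally, $F(\alpha,\cdot)$ is a nonzero
solution of a hypergeometric equation, so it has no multiple zero outside
the singular points $y=0,1$.
\end{proof}

The ultraspherical form of the next lemma is
\cite[Lemma~5.2]{Castillo}.

\begin{lemma}[Splitting at $u=1$]\label{lem:split}
Let $1\leq j\leq m$. Then $u=1$ is a root of $Q(-j,\cdot)$ of
multiplicity exactly $j$. There is $\kappa_j>0$ such that
$$
 \frac{(u-1)^j}{\alpha+j}\longrightarrow\kappa_j
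$$
as $(\alpha,u)\to(-j,1)$ subject to $Q(\alpha,u)=0$ and $\alpha\neq-j$.
\end{lemma}

\begin{proof}
Put $w=1-y=(u-1)/u$. By \cite[Eq.~(4.21.2)]{Szego},
$$
 m!\,P_m^{(\alpha,\beta)}(1-2w)
 =\sum_{i=0}^m(-1)^i\binom mi(m+\alpha+b)_i(\alpha+i+1)_{m-i}\,w^i.
$$
The terms with $i<j$ are divisible by $\alpha+j$. The sum is thus
$(\alpha+j)A(\alpha,w)+w^jB(\alpha,w)$, where $A$ and $B$ are polynomials
with
\begin{align*}
 A(-j,0)&=(-1)^{j-1}(j-1)!\,(m-j)!,\\
 B(-j,0)&=(-1)^j\binom mj(m+b-j)_j\,(m-j)!.
\end{align*}
These numbers are nonzero and have opposite signs. Both assertions
follow, with $\kappa_j=-A(-j,0)/B(-j,0)$.
\end{proof}

\section{Hyperbolicity on two rays}\label{sec:hyp}

For $\beta=\pm1/2$, the case $u<0$ of the following statement, together
with its proof by Meixner polynomials, is in \cite[Section~4]{Castillo}.
The symmetry \eqref{eq:pfaff} supplies a second ray.

\begin{proposition}\label{prop:hyp}
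If $u<0$ or $u>1$, the $m$ zeros of $Q(\cdot,u)$ are real and simple.
They are smaller than $-m-b$ in the first case and larger than $-m$ in
the second.
\end{proposition}

\begin{proof}
Let $u<0$ and $q=u/(u-1)\in(0,1)$. The Meixner polynomials
$$
 M_m(X;b,q)={}_2F_1(-m,-X;b;1-1/q)
$$
are orthogonal for the positive weights $(b)_Xq^X/X!$ on
$X=0,1,2,\ldots$; see \cite[Table~18.19.1 and Eq.~(18.20.7)]{DLMF}. Their
zeros are therefore simple and positive. Since
$F(\alpha,1/u)=M_m(-m-\alpha-b;b,q)$, the case $u<0$ follows. For $u>1$,
use \eqref{eq:pfaff}.
\end{proof}

\section{Geometry of the reciprocal branches}\label{sec:geometry}

For $\alpha>-1$ put $u_k(\alpha):=1/y_k(\alpha)$, so that
$1<u_1<\cdots<u_m$. The simply connected domain
$\C\setminus(-\infty,-1]$ does not meet $E$. By the monodromy theorem,
each $u_k$ continues holomorphically to this domain.

The restriction of $u_k$ to $\Hh$ extends continuously to
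$\overline\Hh$. Indeed, $u_k$ is locally bounded because $Q$ is monic,
and its cluster set at a real point $a$ is a connected subset of the
finite set of roots of $Q(a,\cdot)$. For real $a$, the symbol $u_k(a)$
always denotes this boundary value from above. Thus
$Q(\alpha,u)=\prod_k(u-u_k(\alpha))$ on $\overline\Hh$. By
Proposition~\ref{prop:hyp} and \eqref{eq:values},
\begin{equation}\label{eq:omit}
 u_k(\alpha)\notin(-\infty,0]\cup[1,\infty),\quad\alpha\in\Hh.
\end{equation}

\begin{lemma}[Reflection]\label{lem:reflect}
For large $\alpha\in\overline\Hh$, the branch $u_k$ is given by a
convergent Laurent series with real coefficients,
\begin{equation}\label{eq:u-infty}
 u_k(\alpha)=\frac{\sigma}{\ell_k}+\frac12+O(\sigma^{-1}).
\end{equation}
Moreover,
\begin{equation}\label{eq:reflect}
 u_k(-2c-\overline\alpha)=1-\overline{u_k(\alpha)},\quad
 \alpha\in\overline\Hh.
\end{equation}
\end{lemma}

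\begin{proof}
The expression $\sigma^{-m}Q(\sigma-c,\sigma w)$ is a real polynomial in
$w$ and $1/\sigma$. At $1/\sigma=0$ it equals
$w^m{}_1F_1(-m;b;1/w)$, whose roots $1/\ell_1<\cdots<1/\ell_m$ are
simple. By the implicit-function theorem, the roots of $Q$ near
$\sigma=\infty$ are $m$ real Laurent series
$U_k(\sigma)=\sigma/\ell_k+O(1)$. Comparing their order for large
positive $\sigma$ identifies $U_k$ with $u_k$.

By \eqref{eq:pfaff}, $1-U_k(-\sigma)$ is also a root. It has the same
leading term as $U_k(\sigma)$, so the two series coincide. Hence the
constant term is $1/2$, and \eqref{eq:reflect} holds for large
$\alpha\in\Hh$. The identity theorem and continuity extend it to
$\overline\Hh$.
\end{proof}

\begin{lemma}\label{lem:real}
On $(-k,\infty)$ the branch $u_k$ is real-analytic, with $u_k>1$ and
$u_k'>0$. Furthermore, $u_k(-j)=1$ for $k\leq j\leq m$.
\end{lemma}

\begin{proof}
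For $u\geq1$, let $a_1(u)>\cdots>a_m(u)$ be the zeros of $Q(\cdot,u)$.
By Proposition~\ref{prop:hyp} and \eqref{eq:values}, they are continuous
on $[1,\infty)$ and analytic on $(1,\infty)$, with $a_k(1)=-k$ and
$a_k\geq-m$. By Proposition~\ref{prop:Q},
$a_k'=-\partial_uQ/\partial_\alpha Q$ does not vanish for $u>1$. Also
$a_k$ is unbounded, since the roots of $Q(\alpha,\cdot)$ stay bounded
when $\alpha$ does. Therefore $a_k$ is an increasing analytic bijection
from $(1,\infty)$ onto $(-k,\infty)$.

On $(-1,\infty)$ the inverse functions are roots of $Q$ and satisfy
$a_1^{-1}<\cdots<a_m^{-1}$, so $a_k^{-1}=u_k$ there. By the identity
theorem, this equality persists on $(-k,\infty)$, which proves the first
assertion. At $\alpha=-j$, the branches $u_{j+1},\ldots,u_m$ exceed $1$,
and $1$ is a root of multiplicity $j$. Hence
$u_1(-j)=\cdots=u_j(-j)=1$.
\end{proof}

\section{Orientation of the branches on the real axis}
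\label{sec:orientation}

Put
$$
 I_j:=(-j-1,-j),\quad1\leq j<m,\qquad I_m:=(-m-b,-m).
$$
These intervals do not meet $E$, and the midpoint of $I_m$ is $-c$. On
each of them $u_k$ is a simple root of a real polynomial. The set where
it is real is therefore both open and closed, so $\Ima u_k$ is positive
throughout $I_j$, negative throughout $I_j$, or identically zero there.

\begin{lemma}\label{lem:rotation}
Let $1\leq k\leq j\leq m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u_k$ is real on $I_j$, then $0<u_k<1$ there.
\item The branch $u_1$ is real on $I_1$. For $k\geq2$, $\Ima u_k>0$ on
$I_k$.
\item If $j>k$ and $\Ima u_k\leq0$ on $I_{j-1}$, then $\Ima u_k<0$ on
$I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:omit}, we may define $\omega:=\arg(u_k-1)\in(0,2\pi)$
continuously in $\Hh$. It extends continuously, with values in
$[0,2\pi]$, to the real points at which $u_k\neq1$. Near $-j$, the
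function $j\omega-\arg(\alpha+j)$ is a continuous argument of
$(u_k-1)^j/(\alpha+j)$. By Lemmas~\ref{lem:split} and~\ref{lem:real}, it
tends to $2\pi s_j$ for some integer $s_j$. The limits of $\omega$ at
$-j$ from the right and from the left are consequently
\begin{equation}\label{eq:angles}
 \omega(-j+0)=\frac{2s_j\pi}{j},\quad
 \omega(-j-0)=\frac{(2s_j+1)\pi}{j}.
\end{equation}
Both lie in $[0,2\pi]$. Hence $0\leq s_j\leq j-1$, and
$0<\omega(-j-0)<2\pi$.

(i) If $u_k$ is real on $I_j$, then $\omega$ is constant there and
belongs to $\{0,\pi,2\pi\}$. The last inequality forces $\omega=\pi$, so
$u_k<1$. Since $u_k(-j)=1$ and $u_k$ has no zero in $I_j$, it is
positive.

(ii) The root $u_1(-1)=1$ is simple, so $u_1$ is real near $-1$ and hence
on $I_1$. To the right of $-k$ we have $u_k>1$, so
$\omega(-k+0)\in\{0,2\pi\}$. Thus $s_k=0$ and $\omega(-k-0)=\pi/k$, which
lies in $(0,\pi)$ when $k\geq2$.

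(iii) By the hypothesis and (i), $\omega\geq\pi$ on $I_{j-1}$. Hence
$\omega(-j+0)\geq\pi$, and \eqref{eq:angles} gives
$\pi<\omega(-j-0)<2\pi$.
\end{proof}

We record the boundary values in the function
$$
 \rho_k(t):=-\frac1\pi\Ima u_k(t-c),\quad t\in\R.
$$

\begin{proposition}\label{prop:rho}
The function $\rho_k$ is continuous and even, and it vanishes for
$|t|\geq c-k$. If $m\geq2$, it is of type $(+,-)$ on $[0,c-k]$. Moreover,
$\rho_1\geq0$, and $\rho_k\leq0$ whenever $2k>m$.
\end{proposition}

\begin{proof}
Evenness follows from \eqref{eq:reflect}, and the statement on the
support from Lemma~\ref{lem:real}. As $t$ decreases from $c-k$ to $0$,
the point $t-c$ passes through $I_k,I_{k+1},\ldots$ and the right half of
$I_m$. By Lemma~\ref{lem:rotation}(iii), once $\rho_k$ is nonnegative on
one of these intervals, it is positive on all later ones. Together with
Lemma~\ref{lem:rotation}(ii), this gives $\rho_1\geq0$ and, for
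$m\geq2$, the assertion about the type.

It also shows that $\rho_k\leq0$ everywhere as soon as $\rho_k(0)\leq0$.
On the ray $\alpha=-c+\ii s$, $s\geq0$, formula \eqref{eq:reflect} gives
$\Rea u_k=1/2$ for every $k$. The roots are distinct on this ray, so
their imaginary parts keep the order $\Ima u_1<\cdots<\Ima u_m$ given by
\eqref{eq:u-infty} for large $s$. At $s=0$ the set of roots is invariant
under conjugation. Hence $\Ima u_k(-c)=-\Ima u_{m+1-k}(-c)$, and this is
nonnegative when $k\geq m+1-k$.
\end{proof}

By \eqref{eq:omit}, the principal power $Z_k:=u_k^{-1/2}$ is holomorphic
in $\Hh$ and has positive real part. It continues $\sqrt{y_k}$, and it
extends continuously to $\overline\Hh$ outside the finitely many zeros of
$u_k$. At such a zero $a$ we have
\begin{equation}\label{eq:growth}
 Z_k(\alpha)=O(|\alpha-a|^{-1/2}),
\end{equation}
because the product $u_1\cdots u_m=(m+\alpha+b)_m/(b)_m$ has only simple
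zeros and all its factors are locally bounded.

\begin{corollary}\label{cor:Z}
The boundary values of $Z_k$ satisfy $\Rea Z_k\geq0$. They are positive
on $(-k,\infty)$, and they lie on the negative imaginary half-axis on
$(-\infty,-2c+k)$. Furthermore, $\Ima Z_1\geq0$ on $(-2c+1,\infty)$, and
$\Ima Z_k<0$ on $I_k$ for $k\geq2$.
\end{corollary}

\begin{proof}
The first assertion follows by continuity, and the second from
Lemma~\ref{lem:real}. On $(-\infty,-2c+k)$ we have $u_k<0$ by
\eqref{eq:reflect}. The boundary value of $\arg u_k$ is constant there,
and it equals $\pi$ by \eqref{eq:u-infty}. Thus $Z_k=-\ii|Z_k|$ on this
half-line.

On $(-2c+k,-k)$, the branch $u_k$ takes no negative real value, by
Lemmas~\ref{lem:real} and~\ref{lem:rotation}(i) and by
\eqref{eq:reflect}. Hence $\Ima Z_k$ has there the sign of $-\Ima u_k$.
It remains to apply Proposition~\ref{prop:rho} and
Lemma~\ref{lem:rotation}(ii).
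\end{proof}

\section{The Bernstein thresholds}\label{sec:bernstein}

The function $G_k$ of Theorem~\ref{thm:jacobi} continues to $\Hh$ as
$\sqrt{\alpha+\delta}\,Z_k(\alpha)$, with the principal square root. By
\eqref{eq:u-infty}, it has at infinity the convergent real expansion
\begin{equation}\label{eq:G-infty}
 G_k(\alpha)=\sqrt{\ell_k}
 \left(1-\frac{\delta_k^\infty-\delta}{2\sigma}+O(\sigma^{-2})\right).
\end{equation}
Put $\mu_k(t):=\pi^{-1}\Ima G_k(-t)$. Outside a finite set,
\begin{equation}\label{eq:mu}
 \pi\mu_k(t)=
 \begin{cases}
 \sqrt{\delta-t}\,\Ima Z_k(-t),&t<\delta,\\
 \sqrt{t-\delta}\,\Rea Z_k(-t),&t>\delta.
 \end{cases}
\end{equation}
By Corollary~\ref{cor:Z} and \eqref{eq:growth}, $\mu_k$ is integrable and
is supported in the interval $[\min\{\delta,k\},\max\{\delta,2c-k\}]$.
Lemma~\ref{lem:cauchy} applies to $G_k-\sqrt{\ell_k}$, and comparison
with \eqref{eq:G-infty} gives the total mass:
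\begin{equation}\label{eq:G-rep}
 G_k(\alpha)=\sqrt{\ell_k}-\int\frac{\mu_k(t)}{\alpha+t}\,\dd t,\quad
 \int\mu_k(t)\,\dd t=\frac{\sqrt{\ell_k}}2(\delta_k^\infty-\delta).
\end{equation}
In particular,
\begin{equation}\label{eq:G-der}
 (-1)^{r-1}G_k^{(r)}(\alpha)
 =r!\int\frac{\mu_k(t)}{(\alpha+t)^{r+1}}\,\dd t,
 \quad\alpha\in J,\quad r\geq1.
\end{equation}

The function $G_k$ is a complete Bernstein function if and only if
$\mu_k\geq0$ almost everywhere. Indeed, if $\mu_k\geq0$, then
\eqref{eq:G-rep} provides the extension required in
Section~\ref{sec:tools}. Conversely, any such extension agrees with $G_k$
in $\Hh$, so its boundary values give $\mu_k\geq0$.

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}\textup{(1)} and
\textup{(2)}]
Put $T:=2c-1=2m+\beta$. By \eqref{eq:mu} and Corollary~\ref{cor:Z},
$$
 \mu_1(t)\geq0\ \text{ for }t<T,\qquad
 \mu_1(t)<0\ \text{ for }T<t<\delta,
$$
and $\mu_1(t)=0$ for $t>\max\{T,\delta\}$. Thus $\mu_1\geq0$ precisely
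when $\delta\leq T$, which proves (1).

If $\mu_1$ vanishes almost everywhere, then $G_1$ is constant and $u_1$
is a real linear function. Proposition~\ref{prop:rho} excludes this for
$m\geq2$. In all other cases $\mu_1$ is of type $(+,-)$. If
$\delta\leq\delta_1^\infty$, its integral is nonnegative by
\eqref{eq:G-rep}. Lemma~\ref{lem:sign}, with
$\varphi(t)=(\alpha+t)^{-r-1}$, then shows that \eqref{eq:G-der} is
positive for every $r\geq1$ and $\alpha\in J$. If
$\delta>\delta_1^\infty$, then \eqref{eq:G-infty} shows that
$G_1'(\alpha)<0$ for large $\alpha$. This proves the equivalences in (2).

Finally, for $m\geq2$ and $\delta=T$, the density $\mu_1$ is nonnegative
and nonzero. Its integral is positive, so $\delta_1^\infty>T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}\textup{(5)}]
If $\delta\leq k$, then $\mu_k\geq0$ by \eqref{eq:mu} and
Corollary~\ref{cor:Z}, so $G_k$ is a complete Bernstein function. If
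$\delta>k$, the same formulae show that $\mu_k=0$ on $(-\infty,k)$ and
$\mu_k<0$ on some interval $(k,k+\varepsilon)$. For fixed $\alpha\in J$,
$$
 \int\left(\frac{\alpha+k+\varepsilon}{\alpha+t}\right)^{r+1}
 \mu_k(t)\,\dd t\longrightarrow-\infty,\quad r\to\infty,
$$
since the part over $t>k+\varepsilon$ remains bounded. By
\eqref{eq:G-der}, $G_k$ is not a Bernstein function.
\end{proof}

\section{The Ismail--Letessier--Askey problem for each zero}
\label{sec:monotone}

In this section $2\leq k\leq m$. By Lemma~\ref{lem:real}, the function
$$
 D_k(\alpha):=\frac{u_k(\alpha)}{u_k'(\alpha)}-\alpha
$$
is analytic on $(-k,\infty)$, an interval that contains $-1$. Direct
differentiation gives
\begin{equation}\label{eq:D}
 \frac{2G_k'}{G_k}=\frac{u_k'}{(\alpha+\delta)u_k}\,(D_k-\delta)
 \ \text{ on }J,\qquad
 D_k'=-\frac{u_ku_k''}{(u_k')^2}.
\end{equation}
We therefore need the infimum of $D_k$ on $(-1,\infty)$. The density
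$\rho_k$ may change sign twice on the real line, but its evenness reduces
the problem to a single change of sign.

\begin{lemma}\label{lem:inflection}
If $-k<\alpha_1<\alpha_2$ and $u_k''(\alpha_1)\geq0$, then
$u_k''(\alpha_2)>0$. If $2k>m$, then $u_k''<0$ on $(-k,\infty)$.
\end{lemma}

\begin{proof}
Put $L=c-k$, and apply Lemma~\ref{lem:cauchy} to
$u_k-\sigma/\ell_k-1/2$. Since $\rho_k$ is even,
$$
 u_k(\alpha)=\frac{\sigma}{\ell_k}+\frac12
 +\int_{-L}^L\frac{\rho_k(t)}{\sigma+t}\,\dd t,\quad\sigma>L.
$$
Differentiating twice and combining the points $t$ and $-t$, we obtain
$$
 u_k''(\alpha)=4\int_0^L\rho_k(t)\Lambda(\sigma,t)\,\dd t,\quad
 \Lambda(\sigma,t):=\frac{\sigma(\sigma^2+3t^2)}{(\sigma^2-t^2)^3}>0.
$$
The second assertion now follows from Proposition~\ref{prop:rho}. For
$0<t<\sigma$, the expression
$$
 \partial_t\log\Lambda(\sigma,t)
 =\frac{6t}{\sigma^2+3t^2}+\frac{6t}{\sigma^2-t^2}
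$$
decreases strictly with $\sigma$. Hence, with $\sigma_i=\alpha_i+c$, the
ratio $\varphi(t)=\Lambda(\sigma_2,t)/\Lambda(\sigma_1,t)$ is strictly
decreasing on $[0,L]$. Lemma~\ref{lem:sign}, applied to
$\mu=\rho_k\Lambda(\sigma_1,\cdot)$, gives the first assertion.
\end{proof}

The value of $D_k$ at the finite endpoint is obtained by the classical
Sturm--Liouville computation of the derivative of a zero.

\begin{lemma}\label{lem:ends}
One has $D_k(-1)=\delta_k^0$ and
$\lim_{\alpha\to\infty}D_k(\alpha)=\delta_k^\infty$.
\end{lemma}

\begin{proof}
The limit follows from \eqref{eq:u-infty}. For the other value, put
$$
 \varepsilon=\alpha+1,\quad\vartheta=y\frac{\dd}{\dd y},\quad
 R=\frac y{1-y},\quad\Phi=(1-y)^{\varepsilon/2}F(\alpha,y).
$$
The hypergeometric equation is
$\vartheta^2F+(\beta-\varepsilon R)\vartheta F
+m(m+\beta+\varepsilon)RF=0$. It becomes $\mathcal L\Phi=0$, where
$\mathcal L=\vartheta^2+\beta\vartheta+V$ and
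$$
 V=m(m+\beta+\varepsilon)R+\frac\varepsilon2(\vartheta R+\beta R)
 -\frac{\varepsilon^2}4R^2.
$$
From now on all quantities are evaluated at $\varepsilon=0$. Since
$\vartheta R=y/(1-y)^2$ and $R=(1-y)\vartheta R$,
$$
 \partial_\varepsilon V=\bigl\{c-(c-\tfrac12)y\bigr\}\vartheta R,\quad
 \vartheta V=m(m+\beta)\,\vartheta R.
$$
By \cite[Eq.~(4.22.2)]{Szego}, $\Phi$ is a nonzero multiple of
$(1-y)p(y)$. Thus $1/u_k(-1)=\eta_k<1$, and
$y^{\beta-1}\Phi^2\,\vartheta R$ is a positive multiple of
$y^\beta p(y)^2$.

Differentiation of $\mathcal L\Phi=0$ gives
$\mathcal L(\partial_\varepsilon\Phi)=-(\partial_\varepsilon V)\Phi$ and
$\mathcal L(\vartheta\Phi)=-(\vartheta V)\Phi$. For
$\Psi=\partial_\varepsilon\Phi$ and for $\Psi=\vartheta\Phi$, integrate
the identity
$$
 \frac{\dd}{\dd y}
 \bigl\{y^\beta(\Phi\,\vartheta\Psi-\Psi\,\vartheta\Phi)\bigr\}
 =y^{\beta-1}\Phi\,\mathcal L\Psi
$$
over $(0,\eta_k)$. The expression in braces is $O(y^{\beta+1})$ at the
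origin, and $\Phi(\eta_k)=0$. Dividing the two resulting equations, we
find
$$
 \frac{u_k'(-1)}{u_k(-1)}
 =\frac{\partial_\varepsilon\Phi}{\vartheta\Phi}\bigg|_{y=\eta_k}
 =\frac{\int_0^{\eta_k}y^{\beta-1}\Phi^2\,\partial_\varepsilon V\,\dd y}
 {\int_0^{\eta_k}y^{\beta-1}\Phi^2\,\vartheta V\,\dd y}
 =\frac{c-(c-\frac12)\gamma_k}{m(m+\beta)}.
$$
The first equality comes from implicit differentiation of $\Phi=0$.
Since $2c=2m+\beta+1$, this says that $D_k(-1)=\delta_k^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}\textup{(3)} and
\textup{(4)}]
By \eqref{eq:D} and Lemma~\ref{lem:inflection}, $D_k$ is either strictly
monotone on $[-1,\infty)$, or first strictly increasing and then strictly
decreasing. In both cases Lemma~\ref{lem:ends} gives
$$
 D_k(\alpha)>\min\{\delta_k^0,\delta_k^\infty\}
 =\inf_{(-1,\infty)}D_k,\quad\alpha>-1.
$$
If $\delta$ does not exceed this minimum, then $G_k'>0$ on $J$ by
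\eqref{eq:D}. If it does, then $\delta>1$, so $J=(-1,\infty)$ and $G_k'$
takes a negative value. When $2k>m$, the function $D_k$ is strictly
increasing, and hence $\delta_k^0<\delta_k^\infty$. This proves (3).

The number $\gamma_k$ is the mean of $y$ on $(0,\eta_k)$ for a weight
independent of $k$. It therefore decreases with $k$, and so does
$\delta_k^0$. Also $\delta_k^\infty\geq\delta_m^\infty>\delta_m^0$ for
every index, including $k=1$. The smallest of the thresholds in (2) and
(3) is thus $\delta_m^0$, which proves (4).
\end{proof}

\section{The linear scaling in every degree}\label{sec:linear}

We return to the ultraspherical case. For $n=2m$ take $\beta=-1/2$, and
for $n=2m+1$ take $\beta=1/2$. The quadratic transformations
\cite[Theorem~4.1 and Eq.~(5.6.1)]{Szego} give
\begin{equation}\label{eq:dictionary}
 \alpha=\lambda-\frac12,\quad y_k=z_{n,k}^2,\quad\ell_k=h_{n,k}^2,\quad
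 2m+\beta=n-\frac12.
\end{equation}

Let $n\geq4$, and put $\nu(t):=\pi^{-1}\Ima Z_1(-t)$. By
Lemma~\ref{lem:rotation} and Corollary~\ref{cor:Z}, $\nu$ vanishes for
$t<2$ and is of type $(+,-)$ on $[2,\infty)$. By \eqref{eq:u-infty} and
\eqref{eq:growth}, Lemma~\ref{lem:cauchy} applies to $Z_1$ and gives
\begin{equation}\label{eq:z-rep}
 z_{n,1}(\lambda)=-\int_2^\infty\frac{\nu(t)}{\alpha+t}\,\dd t,
 \quad\alpha>-2,
\end{equation}
where the left-hand side is continued analytically across
$\lambda=-1/2$. Since $\lambda/(\alpha+t)=1-(t-\frac12)/(\alpha+t)$, the
function $K(\lambda)=\lambda z_{n,1}(\lambda)$ satisfies
$$
 B_r(\lambda):=(-1)^{r-1}K^{(r)}(\lambda)
 =-r!\int_2^\infty\frac{(t-\frac12)\nu(t)}{(\alpha+t)^{r+1}}\,\dd t,
 \quad r\geq1.
$$

\begin{lemma}\label{lem:B}
Let $r\geq1$ and $\lambda\geq-1/2$. If $B_r(\lambda)\leq0$, then
$B_{r+1}(\lambda)<0$ and $B_r(\lambda')<0$ for
$-1/2\leq\lambda'<\lambda$. Moreover, $B_r(\lambda)>0$ for all large
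$\lambda$.
\end{lemma}

\begin{proof}
The integrand defining $B_r$ is integrable and of type $(+,-)$. Apply
Lemma~\ref{lem:sign} to it, first with $\varphi(t)=(\alpha+t)^{-1}$ and
then with $\varphi(t)=\{(\alpha+t)/(\alpha'+t)\}^{r+1}$, where
$\alpha'=\lambda'-1/2$. For the last assertion, note that
$K(\lambda)/\sqrt\lambda$ is holomorphic at infinity, with value
$h_{n,1}>0$, and differentiate term by term.
\end{proof}

Everything is thus decided at $\lambda=-1/2$. Put
$\varepsilon=\lambda+1/2$ and $N=n(n-1)$. The largest zero solves
$$
 {}_2F_1\bigl(-n,n-1+2\varepsilon;\varepsilon;(1-z_{n,1})/2\bigr)=0
$$
and is $1+O(\varepsilon)$. In terms of
$W=n(n-1+2\varepsilon)(1-z_{n,1})/2$, multiplication of this equation by
$\varepsilon$ gives
$$
 \varepsilon=W-\frac12\left(1-\varepsilon-\frac{2\varepsilon}N\right)W^2
 +\frac{N-2}{12N}W^3+O(\varepsilon^4).
$$
Consequently,
\begin{equation}\label{eq:W}
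 \begin{gathered}
 W=\varepsilon+\frac{\varepsilon^2}2
 -\left(\frac1{12}+\frac5{6N}\right)\varepsilon^3+O(\varepsilon^4),\\
 z_{n,1}=1-\frac{2W}{n(n-1+2\varepsilon)}.
 \end{gathered}
\end{equation}
Multiplying by $\lambda=\varepsilon-1/2$ and expanding, we obtain
\begin{equation}\label{eq:B23}
 \begin{aligned}
 B_2\left(-\tfrac12\right)&=\frac{3n+1}{n(n-1)^2},\\
 B_3\left(-\tfrac12\right)&=-\frac{13n^3-62n^2+11n-10}{2n^2(n-1)^3}.
 \end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use \eqref{eq:dictionary} with $\delta=d+1/2$, so that $G_k=G_{n,k,d}$.
We have $\delta_k^\infty=d_{n,k}^\infty+1/2$ and $2m(m+\beta)=N/2$. Under
$y=x^2$, the measure $y^\beta p(y)^2\,\dd y$ becomes a constant multiple
of $C_{n-2}^{3/2}(x)^2\,\dd x=P_{n-1}'(x)^2\,\dd x$. Hence
$\gamma_k=\gamma_{n,k}$ and $\delta_k^0=d_{n,k}^0+1/2$. Parts (1)--(4)
now follow from Theorem~\ref{thm:jacobi}, and $d^0_{n,m}>d_n$ holds
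because $\gamma_{n,m}>0$.

For (5), Lemma~\ref{lem:B} shows that $B_r>0$ on $(-1/2,\infty)$ if
$B_r(-1/2)>0$. If $B_r(-1/2)<0$, it shows that $B_r$ has exactly one zero
there, and is negative before it and positive after it. By
\eqref{eq:B23}, $B_2(-1/2)>0$, and the same lemma forces $B_1(-1/2)>0$.
For $n\geq5$ we have $B_3(-1/2)<0$, and hence $B_r(-1/2)<0$ for all
$r\geq3$. For $n=4$ we have $B_3(-1/2)=7/48$, whilst $B_4(-1/2)=-11/32$
by \cite[Theorem~1.1(5)]{Castillo}. Hence $B_r(-1/2)<0$ for all $r\geq4$
in this degree.
\end{proof}

The same representation describes the unscaled zero. Dimitrov
\cite{Dimitrov} showed that $z_{n,1}$ is not convex for $n\geq7$, and
reported numerical experiments on its shape.

\begin{corollary}\label{cor:convex}
The function $z_{n,1}$ is strictly convex on $(-1/2,\infty)$ for
$2\leq n\leq5$. For $n\geq6$ it has exactly one inflection point, and it
is concave to the left of that point and convex to the right.
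\end{corollary}

\begin{proof}
For $n=2,3$ the zero is a positive multiple of $(\lambda+n-1)^{-1/2}$.
Let $n\geq4$. By \eqref{eq:z-rep} and Lemma~\ref{lem:sign}, exactly as in
Lemma~\ref{lem:B}, the inequality $z_{n,1}''(\lambda)\leq0$ implies
$z_{n,1}''(\lambda')<0$ for $-1/2\leq\lambda'<\lambda$. The second
derivative is positive for large $\lambda$, by \eqref{eq:u-infty}.
Finally, \eqref{eq:W} gives
$$
 z_{n,1}''\left(-\tfrac12\right)=\frac{2(5-n)}{n(n-1)^2},
$$
and the conclusion follows.
\end{proof}

\section{Concluding remarks}

The two thresholds for the largest zero have different origins. The
complete Bernstein property is lost when the branch point of the scale
passes $\lambda=1-n$, the last parameter at which that zero becomes
infinite. The density then acquires a negative part, but this part lies
beyond the positive one. All the derivative inequalities therefore
survive until the total mass vanishes at $d=d^\infty_{n,1}$, and past
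that value they all fail for large $\lambda$.

For $k\geq2$, Theorem~\ref{thm:jacobi} gives the exact range for the
first derivative inequality and for the whole infinite sequence of them.
We have not determined the range for a single fixed order $r\geq2$. The
density $\mu_k$ can then have as many as three changes of sign, and the
reflection used in Lemma~\ref{lem:inflection} is a symmetry of $u_k$ but
not of $G_k$.

\begin{thebibliography}{99}

\bibitem{AMS}
S. Ahmed, M. E. Muldoon, and R. Spigler,
\emph{Inequalities and numerical bounds for zeros of ultraspherical
polynomials}, SIAM J. Math. Anal. \textbf{17} (1986), 1000--1007.

\bibitem{Castillo}
K. Castillo,
\emph{Complete Bernstein functions and scaled ultraspherical zeros},
arXiv:2609.19186, 2026.

\bibitem{Dimitrov}
D. K. Dimitrov, \emph{Comment}, J. Comput. Appl. Math. \textbf{133}
(2001), 685--686.

\bibitem{DR}
D. K. Dimitrov and F. R. Rafaeli,
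\emph{Monotonicity of zeros of Jacobi polynomials}, J. Approx. Theory
\textbf{149} (2007), 15--29.

\bibitem{EL}
\'A. Elbert and A. Laforgia,
\emph{Asymptotic formulas for ultraspherical polynomials
$P_n^\lambda(x)$ and their zeros for large values of $\lambda$},
Proc. Amer. Math. Soc. \textbf{114} (1992), 371--377.

\bibitem{ES}
\'A. Elbert and P. D. Siafarikas,
\emph{Monotonicity properties of the zeros of ultraspherical
polynomials}, J. Approx. Theory \textbf{97} (1999), 31--39.

\bibitem{Gautschi}
W. Gautschi,
\emph{On the Ismail--Letessier--Askey monotonicity conjecture for zeros
of ultraspherical polynomials}, in: Frontiers in Orthogonal Polynomials
and $q$-Series, World Scientific, 2018, pp.~251--266.

\bibitem{Karlin}
S. Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press,
1968.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

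\bibitem{SSV}
R. L. Schilling, R. Song, and Z. Vondra\v{c}ek,
\emph{Bernstein Functions: Theory and Applications}, 2nd ed.,
De Gruyter, 2012.

\bibitem{Szego}
G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc.
Colloq. Publ., vol.~23, 1975.

\end{thebibliography}

\end{document}
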